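\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\J}{\mathcal J}
\newcommand{\pools}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{Approximation Schemes for Stock Size Problems\\ and Hardness of the Gasoline Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{stock size problem} asks for an order of given numbers with sum zero in which all prefix sums are non-negative and the largest one is as small as possible. The best known approximation ratio has been $3/2$ since the work of Kellerer, Kotov, Rendl, and Woeginger in 1998. Newman, R\"oglin, and Seif obtained the ratio $1.79$ for the \emph{alternating stock size problem}, in which the signs must alternate, and the ratio $2$ for the \emph{gasoline problem}, in which also the order of the negative numbers is prescribed. They asked whether these three problems admit a PTAS.

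We answer all three questions. For the stock size problem and the alternating stock size problem we compute a $(1+\epsilon)$-approximation in time $2^{\poly(1/\epsilon)}\cdot|I|^{O(1)}$. For the gasoline problem we show that every ratio below $5/4$ is NP-hard to achieve.

Our algorithm builds on the \emph{slot-MILP} that Buchem, Rohwedder, Vredeveld, and Wiese introduced for load balancing, in which slots are chosen integrally and filled fractionally with the unrounded input numbers. The main new ingredient is a decomposition of an optimal order into batches that consist of constantly many items and constantly many runs of short loops. It lets us replace the constraints on all prefix sums by a constant number of load constraints.
\end{abstract}

\section{Introduction}

Most approximation schemes begin by rounding the input numbers. This is harmless if the optimum is as large as the sum of the numbers whose errors add up. In inventory problems it is not. Deliveries and withdrawals cancel each other, so the stock stays small while the rounding errors keep accumulating. The basic problem of this kind is the following.

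\begin{defn}
In the \emph{stock size problem} we are given a set $\J$ of $n$ items with non-zero rational values $v_j$ that sum to zero. The task is to order the items such that every prefix sum is non-negative and the maximum prefix sum is minimized.
\end{defn}

One may think of trucks that bring goods to a warehouse or take goods away, and of the smallest warehouse that can serve them all. Let $\mu=\max_j|v_j|$. Kellerer, Kotov, Rendl, and Woeginger~\cite{KKRW} showed that $\mu\le\OPT\le2\mu$ and gave a $3/2$-approximation algorithm for this NP-hard problem. To our knowledge their ratio has not been improved. Note that a PTAS must control all $n$ prefix sums up to an additive error of $O(\epsilon\mu)$.

\paragraph{Variations.}
Newman, R\"oglin, and Seif~\cite{NRS} studied three variants in which the order is restricted. In the \emph{alternating stock size problem} there are equally many positive and negative items, and their signs must alternate. Again $\mu\le\OPT\le2\mu$, and they gave a $1.79$-approximation algorithm.

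The \emph{gasoline problem} is an optimization version of a puzzle of Lov\'asz~\cite{Lovasz}. We are given positive supplies $a_1,\dots,a_n$ and positive demands $b_1,\dots,b_n$ with equal sums. We seek a permutation $\pi$ that minimizes the difference between the largest and the smallest prefix sum of
\[
a_{\pi(1)},\,-b_1,\,a_{\pi(2)},\,-b_2,\,\dots,\,a_{\pi(n)},\,-b_n .
\]
In the \emph{slated stock size problem} the objective is the same and all items may be permuted, but the sign of each position is prescribed. For these two problems they obtained the ratios $2$ and $3$, respectively.

The main question left open in~\cite{NRS} is whether the stock size problem, the alternating stock size problem, and the gasoline problem admit a PTAS or are APX-hard. For the gasoline problem the question was recently repeated by Nikoleit et al.~\cite{NANR}.

\paragraph{Our contribution.}
We settle this question for all of the problems above. For the stock size problem and the alternating stock size problem we give a deterministic algorithm that finds a solution of value at most $\OPT+\epsilon\mu\le(1+\epsilon)\OPT$ in time $2^{\poly(1/\epsilon)}\cdot|I|^{O(1)}$, where $|I|$ is the input length (Theorem~\ref{thm:main}). Thus both problems admit an efficient PTAS (EPTAS). In contrast, the gasoline problem and the slated stock size problem are NP-hard to approximate within any factor below $5/4$ (Theorem~\ref{thm:hard} and Corollary~\ref{cor:slated}).

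Our starting point is an idea of Buchem, Rohwedder, Vredeveld, and Wiese~\cite{BRVW}, who faced accumulating errors when balancing machine loads up to a small additive error. Their slot-MILP groups jobs of similar size without rounding them. Each machine gets an integral number of slots per group, and the true jobs are assigned fractionally to the slots. They round such an assignment so that each load changes by at most the width of one group, however many jobs the machine has.

This controls sums over disjoint sets, whereas we must control $n$ nested sums in an unknown order. We bridge the gap with a structural result. Using a stack, we cut an optimal order into batches whose sum is almost zero and in which the visits to each short interval of stock levels form two monotone sequences. We then reorder each batch so that it consists of constantly many items and constantly many runs of short loops. A single loop hardly changes the stock. A run may contain very many loops, but only the total change that they cause matters. We can therefore collect the loops in a constant number of pools, which take the role of the machines in the slot-MILP.

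The hardness result shows that the freedom to reorder is essential. With prescribed demands, the parity of the stock can store a truth value for a long time, and tiny perturbations of the numbers force almost every supply into a designated part of the sequence.

\paragraph{Other related work.}
The stock size problem is a one-dimensional optimization version of the Steinitz problem, which asks for worst-case bounds on the prefix sums of reordered vectors~\cite{GS}. Corr\^ea, Farias, and de Souza~\cite{CFS} gave a $2$-approximation algorithm for ordering numbers with an arbitrary sum so as to minimize the largest sum of a contiguous subsequence. We obtain an EPTAS for this problem too (Corollary~\ref{cor:contiguous}). For load balancing, Jansen, Ohnesorge, and Schumacher~\cite{JOS} recently turned the schemes of~\cite{BRVW} into efficient ones.

We use several further known ideas. Concatenating batches of small sum goes back to~\cite{KKRW}, and it was adapted to alternating orders in~\cite{NRS}. Splitting a walk into a short skeleton and simple cycles is familiar from proofs of Parikh's theorem. Guessing the support of an MILP solution with the bound of Eisenbrand and Shmonin~\cite{ES} follows Jansen~\cite{Jansen}.

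\section{The relaxation}\label{sec:relax}

We treat the stock size problem and its alternating version together. Scale the values such that $\mu=1$, and hence $1\le\OPT\le2$.

\begin{defn}
In the stock size problem a \emph{move} is a single item. In the alternating problem it is a positive item followed by a negative item. A \emph{sequence} $S$ is a list of disjoint moves, and $v(S)$ is the sum of its items. If $S$ is \emph{started at} $h$, its \emph{levels} are the numbers $h+\sigma$, where $\sigma$ runs over the prefix sums of its items, including the empty one. A level reached after a whole number of moves is a \emph{boundary level}. The \emph{range} of $S$ is its highest minus its lowest level. A \emph{tour} is a sequence that contains all items.
\end{defn}

The lowest level of a sequence is always a boundary level. Rotating a tour so that it begins there gives a feasible solution whose value is the range of the tour. Hence $\OPT$ is the minimum range of a tour.

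Let $\delta\le1/2$ with $1/\delta\in\N$, and let $W\in[1,2]$ be a multiple of $\delta$, which is our guess of $\OPT$. We write
\[
I(s)=[-s\delta,\;W+s\delta].
\]
Let $C=\{-\delta,0,\delta,\dots,W+\delta\}$. For $c\in C$ we call $[c,c+\delta)$ the \emph{cell} $c$. The cells cover $I(1)$. We set
\[
N=4/\delta+6,\qquad P=N^3,\qquad M=4N^6,\qquad \rho=\frac{\delta}{3P},\qquad \eta=\frac{\delta}{3M}.
\]
These values satisfy
\begin{equation}\label{eq:param}
2|C|\le N,\qquad 2N\eta\le\rho,\qquad 3P\rho=\delta,\qquad (2M+1)\eta\le\delta .
\end{equation}

For $k=-1/\eta,\dots,1/\eta$ let $\J_k$ be the set of items with $v_j\in((k-1)\eta,k\eta]$. A \emph{slot of type $k$} can hold one item of $\J_k$ and has the \emph{nominal value} $k\eta$. In the stock size problem a \emph{blank move} is a single slot. In the alternating problem it is a slot of a type $k\ge1$ followed by a slot of a type $k'\le0$. Filling a blank move with items gives a move whose prefix sums are within $2\eta$ of the nominal ones. A \emph{request} is a pair $(c,a)$ with $c\in C$ and $a\in\eta\Z\setminus\{0\}$, and its nominal value is $a$. It stands for any number of short loops that start near level $c$ and together change the stock by about $a$. Nominal sums and nominal levels are computed from nominal values.

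\begin{defn}
A \emph{loop template at} $c\in C$ is a non-empty list of at most $N$ blank moves whose nominal sum lies in $[-2\rho,2\rho]$ and whose nominal levels, when started at $c$, lie in $I(4)$.

A \emph{batch template} consists of a start level in $\eta\Z$ and a list of at most $M$ entries. Each entry is a blank move or a request, and at most $P$ entries are requests. We require that
\begin{enumerate}
\item the nominal sum lies in $[-3\delta,3\delta]$,
\item all nominal levels lie in $I(6)$, and
\item the nominal levels just before and just after each request $(c,a)$ are within $3\delta$ of $c$.
\end{enumerate}
\end{defn}

Let $\pools=C\times\{+1,-1\}$ be the set of \emph{pools}, and let $s_i\in\{+1,-1\}$ be the sign of pool $i$. A request $(c,a)$ is addressed to the pool $(c,\operatorname{sign}a)$. For each pool $i=(c,\pm1)$ let $\T_i$ be a separate copy of the set of loop templates at $c$. Let $\T_0$ be the set of batch templates, and put $\pools_0=\pools\cup\{0\}$. We denote by $n_k(T)$ the number of slots of type $k$ in a template $T$. For $T\in\T_0$ we denote by $d_i(T)$ the sum of $|a|$ over the requests $(c,a)$ of $T$ that are addressed to pool $i$.

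The \emph{template-MILP} chooses an integral number $z_T$ of copies of each template and distributes the items fractionally.
\begin{align}
\sum_{i\in\pools_0}x_{i,j}&=1 &&\forall j\in\J\nonumber\\
\sum_{j\in\J_k}x_{i,j}&=y_{i,k}:=\sum_{T\in\T_i}n_k(T)\,z_T &&\forall i\in\pools_0,\ \forall k\nonumber\\
s_i\sum_{j\in\J}v_jx_{i,j}&\ge D_i:=\sum_{T\in\T_0}d_i(T)\,z_T &&\forall i\in\pools\label{eq:load}\\
x_{i,j}&\ge0 &&\forall i\in\pools_0,\ j\in\J\nonumber\\
z_T&\in\N_0 &&\forall i\in\pools_0,\ T\in\T_i\nonumber
\end{align}
For fixed $z$ this is a slot-MILP with one machine for each element of $\pools_0$. Nominal values occur only inside a template, where few errors add up. The load constraints~\eqref{eq:load}, which involve arbitrarily many items, use the true values.

\subsection{Feasibility of the relaxation}

We show that the template-MILP is feasible if $\OPT\le W$. This rests on two structural properties. We outline their proofs here and give them in full in Appendix~\ref{apx:structure}.

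\begin{lem}\label{lem:stack}
If $\OPT\le W$, then the items can be partitioned into non-empty sequences $B$, each with a start level, such that
\begin{enumerate}
\item[(a)] $|v(B)|\le2\delta$ and all levels of $B$ lie in $I(1)$, and
\item[(b)] if $q_0,\dots,q_r$ are the boundary levels of $B$, then each $q_i$ with $i<r$ is larger than all, or smaller than all, of the levels among $q_0,\dots,q_{i-1}$ that lie in its cell.
\end{enumerate}
\end{lem}
\begin{proof}[Proof sketch]
We push the moves of an optimal solution onto a stack. After each push we cut the stack back to its shortest prefix whose sum is within $\delta$ of the current level of the optimal solution, and we output the part that was cut off. The stack thus follows the optimal solution up to an error of $\delta$, regardless of how many parts were removed. A move survives its own push only if it ends in an interval of length $2\delta$ that contains no earlier boundary level of the stack. This gives (b).
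\end{proof}

These sequences may be long. The second property states that they can be brought into a form with a short description.

\begin{defn}
A \emph{loop at} $c\in C$ is a non-empty sequence of at most $N$ moves whose levels, when started at $c$, lie in $I(3)$. A \emph{run at} $c$ is a concatenation of loops $L$ at $c$, each with $|v(L)|\le\rho$. A sequence $B$ with a start level is \emph{regular} if
\begin{enumerate}
\item $|v(B)|\le2\delta$ and all levels of $B$ lie in $I(5)$,
\item $B$ is a concatenation of at most $M$ parts, of which at most $P$ are runs and the others are single moves, and
\item each of these runs, say at $c$, begins and ends at a level within $2\delta$ of $c$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:regular}
The moves of a sequence with properties (a) and (b) can be reordered such that the sequence becomes regular.
\end{lem}
\begin{proof}[Proof sketch]
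By (b), the levels $q_0,\dots,q_{r-1}$ split into at most $N$ monotone subsequences, each within one cell. Their total variation is at most $N\delta$, so we can cut the sequence into at most $N^2$ phases of variation at most $\delta/N$. We view a phase as a walk on the $N$ subsequences and split it into a short skeleton and simple cycles. The absolute values of the sums of these cycles add up to at most $\delta$. Hence we can gather all cycles with the same start in one place without changing any level by much.
\end{proof}

\begin{lem}\label{lem:feasible}
If $\OPT\le W$, then the template-MILP is feasible.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:stack} and~\ref{lem:regular} the items can be partitioned into regular sequences. Consider one of them. Round its start level down to a multiple of $\eta$. Replace each single move by the corresponding blank move and assign its items to the index $0$. Replace each run at $c$ with sum $a$ by the request $(c,a')$, where $a'$ is $a$ rounded towards zero to a multiple of $\eta$; omit the request if $a'=0$. The nominal sum and the nominal levels differ from the true ones by at most $(2M+1)\eta\le\delta$. So we obtain a batch template.

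Next consider a run at $c$ with sum $a$. Since $2N\eta\le\rho\le\delta$, replacing items by slots turns each of its loops into a loop template at $c$. We assign these templates and their items to the pool $(c,+1)$ if $a\ge0$, and to $(c,-1)$ otherwise. For this pool the run contributes $|a|$ to the left side of~\eqref{eq:load} and $|a'|\le|a|$ to the right side. Let $z$ count the templates obtained and let $x$ be the assignment of the items. Then all constraints hold.
\end{proof}

\subsection{Solution method for the relaxation}

We use two known results. First, let $X\subseteq\Z^R$ be a finite set of vectors with entries of absolute value at most $\Delta$. Then every non-negative integer combination of $X$ is also such a combination of at most $2R\log_2(4R\Delta)$ vectors of $X$~\cite{ES}. Second, an MILP with $t$ integer variables and encoding length $E$ can be solved in time $2^{\poly(t)}E^{O(1)}$~\cite{Lenstra,Kannan}.

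\begin{lem}\label{lem:solve}
In time $2^{\poly(1/\delta)}\cdot|I|^{O(1)}$ we can find a solution to the template-MILP or decide that there is none.
\end{lem}
\begin{proof}
A request $(c,a)$ in a batch template has $|a|\le6\delta$. So there are $\poly(1/\delta)$ choices for each entry and for the start level, and we can list all $2^{\poly(1/\delta)}$ templates.

The constraints on $x$ depend on $z$ only through the integers $y_{i,k}$ and $D_i/\eta$. They form a vector of dimension $R=O(N/\eta)$. This vector is a combination, with coefficients $z_T$, of one integer vector per template, and the entries of those vectors are at most $\Delta=\max\{2M,6\delta P/\eta\}$. Hence, if the MILP is feasible, it has a solution with at most $2R\log_2(4R\Delta)=\poly(1/\delta)$ non-zero variables $z_T$. We try all $2^{\poly(1/\delta)}$ supports of this size. For each of them we solve an MILP with $\poly(1/\delta)$ integer variables.
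\end{proof}

\section{Rounding the relaxation}\label{sec:round}

Let $(x,z)$ be a solution to the template-MILP. We turn it into a tour of range at most $W+30\delta$. We may assume that $z_T=0$ for every batch template without slots, because dropping such templates only decreases the values $D_i$. Then $\sum_Tz_T\le n$.

We need the rounding result for the slot-MILP. It is proved by a local search that only exchanges jobs of the same size class.

\begin{lem}[{Buchem et al.~\cite[Section~3 and Lemma~11]{BRVW}}]\label{lem:brvw}
Let $1/\epsilon'\in\N$. Consider jobs with sizes $p_j>0$ and maximum size $p_{\max}$, where class $k$ consists of the jobs with $p_j\in((k-1)\epsilon'p_{\max},k\epsilon'p_{\max}]$. Suppose we are given a fractional assignment of the jobs to machines in which each machine $i$ receives an integral amount $y_{i,k}$ of each class $k$ and a load in $[\ell_i,u_i]$. Then one can compute in polynomial time an integral assignment in which each machine $i$ receives exactly $y_{i,k}$ jobs of each class $k$ and a load in $[\ell_i-\epsilon'p_{\max},u_i+\epsilon'p_{\max}]$.
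\end{lem}

\subsection{Filling the templates}

First we make $x$ integral. We apply Lemma~\ref{lem:brvw} with machines $\pools_0$, sizes $p_j=v_j+2\in[1,3]$, and $\ell_i=u_i$ equal to the fractional load of $i$. To align the classes we add a dummy job of size $4$ on a dummy machine and take $\epsilon'=\eta/4$. The dummy job is alone in its class and therefore stays on its machine. The number of items on each machine is preserved, so the shift by $2$ cancels. Thus each $i\in\pools_0$ receives exactly $y_{i,k}$ items of $\J_k$, and each pool $i$ satisfies
\begin{equation}\label{eq:rounded}
s_i\sum_{j\text{ assigned to }i}v_j\ \ge\ D_i-\eta .
\end{equation}

Next, for each $i\in\pools_0$ we take $z_T$ copies of each $T\in\T_i$. We fill their slots with the items assigned to $i$, in any way that respects the types. By~\eqref{eq:param}, every filled loop template $L$ at $c$ satisfies
\begin{equation}\label{eq:filled}
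|v(L)|\le3\rho,\qquad\text{and its levels lie in $I(5)$ when it is started at $c$.}
\end{equation}

Finally we serve the requests, separately for each pool $i$. Let $L_1,\dots,L_e$ be those filled loop templates of the pool for which $s_iv(L_t)>0$. Put $V_t=|v(L_1)|+\dots+|v(L_t)|$ for $t=0,\dots,e$. Let $(c,a_1),\dots,(c,a_f)$ be the requests addressed to $i$ in all copies of batch templates, and put $A_u=|a_1|+\dots+|a_u|$ for $u=0,\dots,f$. Let $t(u)$ be the largest index with $V_{t(u)}\le A_u$. We replace the $u$-th request by the possibly empty sequence
\[
L_{t(u-1)+1},\dots,L_{t(u)} .
\]
Now every copy of a batch template has become a sequence. We call these sequences \emph{batches}, and we declare each filled loop template that was not used to be a batch of its own. The batches partition the items.

\subsection{Correctness and running time}

\begin{lem}\label{lem:batches}
Every batch $B$ has $|v(B)|\le5\delta$ and range at most $W+20\delta$.
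\end{lem}
\begin{proof}
For a filled loop template this follows from~\eqref{eq:filled}.

Consider a pool $i$. By~\eqref{eq:rounded} we have $V_e\ge D_i-\eta=A_f-\eta$. We claim that $0\le A_u-V_{t(u)}\le3\rho$ for all $u$. If $t(u)<e$, this holds because $A_u<V_{t(u)+1}\le V_{t(u)}+3\rho$. If $t(u)=e$, it holds because $\eta\le3\rho$. Hence each request $(c,a)$ is replaced by a sequence whose sum is within $3\rho$ of $a$.

Now let $B$ come from a batch template, and start it at the start level of that template. Within the blank moves and between entries, the true levels differ from the nominal ones by at most $2M\eta+3\rho P\le2\delta$. So these levels lie in $I(8)$, and $|v(B)|\le5\delta$. Moreover, the sequence that replaces a request $(c,a)$ begins and ends within $5\delta$ of $c$. The sums of its pieces $L_t$ all have the same sign, so each of them begins within $5\delta$ of $c$. By~\eqref{eq:filled} their levels lie in $I(10)$.
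\end{proof}

It remains to concatenate the batches. The next lemma is a variant of the batching lemma of~\cite{KKRW}.

\begin{lem}\label{lem:glue}
Suppose the items are partitioned into sequences $B$ with $|v(B)|\le\gamma$ and range at most $H$. Then we can compute in polynomial time a tour of range at most $H+2\gamma$.
\end{lem}
\begin{proof}
Write each sequence as $B=B'B''$, where the lowest level is reached at the end of $B'$, and replace it by $B''B'$. If the new sequence is started at $h$, its levels lie in $[h,h+H]$ during $B''$ and in $[h+v(B),h+v(B)+H]$ during $B'$.

We append the new sequences one at a time. Let $h$ be the sum of those appended so far, so that the remaining ones sum to $-h$. If $h\ge0$ we pick a remaining sequence with $v(B)\le0$, and otherwise one with $v(B)>0$. Then $h$ always stays in $[-\gamma,\gamma]$, and all levels of the tour lie in $[-\gamma,H+\gamma]$.
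\end{proof}

\begin{thm}\label{thm:main}
For the stock size problem and for the alternating stock size problem there is a deterministic algorithm that, given $\epsilon\in(0,1]$, computes a solution of value at most $\OPT+\epsilon\mu$ in time $2^{\poly(1/\epsilon)}\cdot|I|^{O(1)}$.
\end{thm}
\begin{proof}
Scale to $\mu=1$ and let $\delta=1/\lceil31/\epsilon\rceil$. With Lemma~\ref{lem:solve} we find the smallest $W\in\{1,1+\delta,\dots,2\}$ for which the template-MILP is feasible, together with a solution. By Lemma~\ref{lem:feasible} such a $W$ exists and $W\le\OPT+\delta$. Lemmas~\ref{lem:batches} and~\ref{lem:glue} give a tour of range at most $W+30\delta\le\OPT+\epsilon$. We rotate it so that it begins at its lowest level. All steps after solving the MILP take time polynomial in $|I|$, $1/\delta$, and the size of the MILP solution.
\end{proof}

\section{Applications}

Since $\mu\le\OPT$, the additive guarantee implies a multiplicative one.

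\begin{cor}
The stock size problem and the alternating stock size problem admit an EPTAS.
\end{cor}

The stock size problem has no FPTAS unless $\mathrm P=\mathrm{NP}$. Indeed, take an instance of the strongly NP-hard problem 3-Partition~\cite{GJ} with $3m$ numbers and target sum $Q$. Negate the numbers and add $m$ items of value $Q$. Then $\OPT=Q$ if and only if the instance is solvable.

Theorem~\ref{thm:main} also improves the ratio $2$ of~\cite{CFS}.

\begin{cor}\label{cor:contiguous}
There is an EPTAS for ordering rational numbers $w_1,\dots,w_n$ with an arbitrary sum such that the largest sum of a contiguous subsequence is minimized.
\end{cor}
\begin{proof}
We may assume that no number is zero and that $w_{\max}=\max_tw_t>0$. The optimum $w^*$ lies in $[w_{\max},nw_{\max}]$. By trying geometrically increasing values and keeping the best result, we may assume that we know a value $G\in[w^*,(1+\epsilon)w^*]$. Raise every number below $-G$ to $-G$, and add an extra item $w_{n+1}=-G$.

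Suppose that $w_1,\dots,w_n$ is an optimal order, and let $h_0=0$ and $h_t=\max\{0,h_{t-1}+w_t\}$. For the original numbers $h_t$ is zero or the sum of a contiguous subsequence, so $h_t\le G$. Therefore raising the numbers does not change any $h_t$, and $h_{n+1}=0$. Whenever $h_{t-1}+w_t<0$, add the missing amount to the stock just before item $t$. Then the stock starts and ends at $0$ and stays in $[0,G]$. The total amount added is $A=-\sum_{t\le n+1}w_t\in[0,(n+1)G]$, which does not depend on the order.

If $A>0$, we add $\lceil(n+1)/\epsilon\rceil$ equal items of total value $A$, called grains. Each has value at most $\epsilon G$. We now have a stock size instance with $\mu=G$. Rounding the cumulative added amounts up to whole grains shows that its optimum is at most $(1+\epsilon)G$. So Theorem~\ref{thm:main} yields a tour of range at most $(1+2\epsilon)G$. Rotate it so that the extra item is last, delete this item and the grains, and restore the original numbers. Every contiguous sum is then at most $(1+2\epsilon)G\le(1+5\epsilon)w^*$.
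\end{proof}

\section{Hardness of the gasoline problem}\label{sec:hard}

We reduce from 3-SAT. The notation of this section is independent of the previous ones, except for levels and ranges. Consider a formula with $s$ variables and clauses $1,\dots,m$, where clause $c$ has $k_c\in\{1,2,3\}$ distinct literals. Fix $\epsilon\in(0,1)$ and set
\[
R=\lceil6(m+1)/\epsilon\rceil,\qquad \tau=\frac1{2R},\qquad \Lambda=2Rs+12m^2R+1 .
\]
Each supply and each demand has an integer \emph{base} and an integer \emph{tag}. Its value is $\text{base}+\tau\cdot\text{tag}$.

The demands are built from the following pieces. A \emph{ramp} consists of $R$ demands with base $2$ and tag $0$. A \emph{flip block} consists of three demands with bases $3,3,3$ and tag $0$. A \emph{test block} for clause $c$ consists of four demands with bases $3,3,2,2$ and tag $c$. A \emph{window} for $c$ consists of $\Lambda$ consecutive test blocks for $c$. The list of demands has one \emph{segment} for each variable $X$, which contains in this order
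\begin{enumerate}
\item a ramp,
\item one window for each clause that contains the literal $X$, followed by one flip block,
\item one window for each clause that contains the literal $\neg X$, followed by one flip block, and
\item a ramp.
\end{enumerate}
The part between the two ramps is the \emph{core} of the segment.

For each variable we create $R$ supplies of value $2+\tau$ and $R$ of value $2-\tau$, that is, with base $2$ and tags $\pm1$. We also create six supplies with tag $0$ and bases $2,2,2,4,4,4$. For each clause $c$ we create $\Lambda$ quadruples of supplies with bases $4,2,4,0$ and $(k_c-1)\Lambda$ quadruples with bases $4,2,2,2$, all with tag $c$.

All values are positive. The supplies of a variable have the same number and the same sum as the demands in its ramps and flip blocks. The same holds for the supplies of a clause and the demands in its windows. So this is an instance of the gasoline problem, and it has polynomial size.

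\begin{lem}\label{lem:complete}
If the formula is satisfiable, then $\OPT\le4+\epsilon$.
\end{lem}
\begin{proof}
If a block is served by supplies with its own tag, the tags cancel after each demand. We use the following five ways to serve a block.
\begin{center}
\begin{tabular}{cccc}
start level & demand bases & supply bases & levels after the demands\\ \hline
$0$ & $3,3,2,2$ & $4,2,4,0$ & $1,0,2,0$\\
$0$ & $3,3,2,2$ & $4,2,2,2$ & $1,0,0,0$\\
$1$ & $3,3,2,2$ & $2,4,2,2$ & $0,1,1,1$\\
$0$ & $3,3,3$ & $4,2,4$ & $1,0,1$\\
$1$ & $3,3,3$ & $2,4,2$ & $0,1,0$
\end{tabular}
\end{center}
In each row all levels, including those right after a supply, lie in $[0,4+m\tau]$.

Every segment will begin and end at level $1/2$. If its variable is true, we use the supplies $2-\tau$ in the first ramp and reach level $0$. Otherwise we use the supplies $2+\tau$ and reach level $1$. Test blocks preserve the level and flip blocks exchange the levels $0$ and $1$. Hence the windows of true literals are entered at level $0$, and the two flip blocks use exactly the six supplies with tag $0$. The second ramp returns to $1/2$ with the remaining $R$ supplies of the variable.

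For each clause we choose the window of one true literal and serve its blocks by the first row. We serve its other windows by the second or third row. This uses every supply exactly once, and the range is at most $4+m\tau\le4+\epsilon$.
\end{proof}

\begin{lem}\label{lem:sound}
If $\OPT\le5-\epsilon$, then the formula is satisfiable.
\end{lem}
\begin{proof}[Proof sketch]
Each block begins with two demands of base $3$, which forbid levels slightly below an integer. The tags are too small to jump over these gaps. So within a core the integer part of the level is governed by the bases alone, and its initial parity defines a truth value. A supply of base $0$ does not fit into a window of a false literal. Furthermore, in every window the tags of the supplies and of the demands have almost the same sum. Comparing sums of squares shows that fewer than $\Lambda$ supplies meet a demand with a different tag. Thus every clause has a supply of base $0$ in one of its windows.
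\end{proof}

The complete proof is in Appendix~\ref{apx:sound}. Multiplying all values by $2R$ makes them polynomially bounded integers. Since $\epsilon$ was arbitrary, the two lemmas give the following result.

\begin{thm}\label{thm:hard}
It is NP-hard to approximate the gasoline problem within any constant factor smaller than $5/4$, even if all values are positive integers bounded by a polynomial in $n$.
\end{thm}

\begin{cor}\label{cor:slated}
It is NP-hard to approximate the slated stock size problem within any constant factor smaller than $5/4$.
\end{cor}
\begin{proof}
In an instance from Theorem~\ref{thm:hard}, replace each demand $b_t$ by $b_t$ consecutive negative positions and $b_t$ items of value $-1$. All negative items are equal, so only the order of the supplies matters. Each such order has the same range in both instances.
\end{proof}

\section{Conclusion}

We showed that the stock size problem and its alternating version admit an EPTAS, and that the gasoline problem and the slated stock size problem admit no PTAS unless $\mathrm P=\mathrm{NP}$. The algorithm carries the slot-MILP of~\cite{BRVW} from partitioning to sequencing: after a suitable reordering, only the total sums of constantly many pools of loops need to be computed from the true values.

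Two questions remain. The first is the exact approximability of the gasoline problem, which now lies between $5/4$ and $2$. The second is whether there is a PTAS for ordering vectors of a fixed dimension $d\ge2$ so as to minimize the largest norm of a prefix sum. The stack procedure of Lemma~\ref{lem:stack} makes sense in any dimension, but we used the order of the real line both to bound the variation of a batch and to concatenate the batches.

\appendix

\section{Detailed proofs of Section~\ref{sec:relax}}\label{apx:structure}

\subsection{Proof of Lemma~\ref{lem:stack}}

\begin{proof}
Take an optimal solution, started at $0$. Its levels lie in $[0,W]$. Let $p_t$ be its level after $t$ moves. We process its moves in order and maintain a sequence $S$, the stack, which is started at $0$ and is initially empty. After $t$ moves the following invariants hold.
\begin{enumerate}
\item[(i)] $|v(S)-p_t|\le\delta$.
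\item[(ii)] All levels of $S$ lie in $I(1)$.
\item[(iii)] Each boundary level of $S$ lies in a closed interval of length $2\delta$ that contains no earlier boundary level of $S$.
\end{enumerate}
They hold for $t=0$. Let $S'$ be $S$ with move $t+1$ appended. The levels during this move differ from those in the optimal solution by $v(S)-p_t$. Hence $S'$ satisfies (ii), and $|v(S')-p_{t+1}|\le\delta$. The new stack is the shortest prefix $S''$ of $S'$, consisting of whole moves and possibly empty, with $|v(S'')-p_{t+1}|\le\delta$. It satisfies (i) and (ii).

If $S''=S'$, then the interval $[p_{t+1}-\delta,p_{t+1}+\delta]$ contains the new boundary level and no earlier one. So (iii) holds. Otherwise $S''$ is a prefix of $S$ and inherits (iii). In this case we write $S'=S''B$ and output $B$ with start level $v(S'')$. The first and the last level of $B$ are both within $\delta$ of $p_{t+1}$, and therefore $|v(B)|\le2\delta$. After the last move we output the remaining stack with start level $0$, unless it is empty. By (i) its sum is at most $\delta$ in absolute value.

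The output sequences partition the items and satisfy (a). Let $q_0,\dots,q_r$ be the boundary levels of one of them. At some moment $q_0,\dots,q_{r-1}$ were consecutive boundary levels of the stack. Suppose that (b) fails for some $i<r$. Then there are $a,b<i$ such that $q_a\le q_i\le q_b$ and all three levels lie in one cell. An interval that contains $q_i$ but neither $q_a$ nor $q_b$ has length less than $\delta$. This contradicts (iii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:regular}}

\begin{proof}
Number the moves $1,\dots,r$, so that move $i$ leads from level $q_{i-1}$ to level $q_i$. We keep the start level $q_0$.

\paragraph{Labels and weights.}
Let $i\in\{0,\dots,r-1\}$ and let $c$ be the cell of $q_i$. We give $i$ the label $\lambda(i)=(c,\uparrow)$ if $q_i$ is larger than all earlier boundary levels in this cell, and the label $(c,\downarrow)$ otherwise. There are at most $2|C|\le N$ labels. By (b), the levels with a common label form a monotone sequence within one cell.

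Let $g_i=|q_i-q_{i'}|$, where $i'$ is the last index before $i$ with the same label, and let $g_i=0$ if there is no such index. Monotonicity gives
\begin{equation}\label{eq:variation}
\sum_{i=0}^{r-1}g_i\le N\delta .
\end{equation}
Moreover, for indices $i_1\le i_2$ with the same label,
\begin{equation}\label{eq:gap}
|q_{i_2}-q_{i_1}|\le\sum_{\substack{i_1<i\le i_2\\ \lambda(i)=\lambda(i_1)}}g_i .
\end{equation}
We regard each move $i\le r-1$ as an arc of weight $g_i$ from $\lambda(i-1)$ to $\lambda(i)$. These arcs form a walk on the labels.

\paragraph{Phases.}
Scan the moves $1,\dots,r-1$ and add them to the current phase as long as its weight stays at most $\delta/N$. A move that would exceed this bound becomes a \emph{separator}, and a new phase begins after it. Phases may be empty. Each separator and the phase before it together weigh more than $\delta/N$. So by~\eqref{eq:variation} there are fewer than $N^2$ separators. We make move $r$ a separator as well. Then there are at most $N^2$ separators and at most $N^2$ phases. We will only reorder moves within phases, so the levels of the separators do not change.

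\paragraph{Skeleton and cycles.}
Fix a non-empty phase with moves $a+1,\dots,b$. Mark move $i$ if $\lambda(i)$ differs from all of $\lambda(a),\dots,\lambda(i-1)$. At most $N-1$ moves are marked, and they cut the phase into at most $N$ stretches of unmarked moves.

We process each stretch from left to right and maintain a simple path, which initially consists only of the first label of the stretch. We append the next move to the path. If it ends in a label that is already on the path, we remove the cycle that it closes. Right after a move is appended, and before the removal, the path has at most $N$ moves.

The marked moves and the moves that are never removed form the \emph{skeleton} of the phase. In their original order they are a walk from $\lambda(a)$ to $\lambda(b)$ with at most $(N-1)+N(N-1)<N^2$ moves. Since it contains the marked moves, this walk visits all of the labels $\lambda(a),\dots,\lambda(b)$.

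Let $L$ be a removed cycle with moves $t_1<\dots<t_k$. Then $k\le N$, the labels $\lambda(t_1),\dots,\lambda(t_k)$ are distinct, and
\[
\lambda(t_u)=\lambda(t_{u+1}-1)\quad\text{for }u<k,\qquad \lambda(t_k)=\lambda(t_1-1).
\]
We call $\lambda(t_1-1)$ the \emph{start label} and $\{t_1,t_1+1,\dots,t_k\}$ the \emph{span} of $L$. Move $t_{u+1}$ directly follows move $t_u$ on the path. This implies the following nesting property: the moves strictly between $t_u$ and $t_{u+1}$ form a union of entire cycles. In particular, no skeleton move lies in the span of a cycle.

\paragraph{The cycles have small sums.}
We have
\[
v(L)=\sum_{u=1}^k(q_{t_u}-q_{t_u-1})=(q_{t_k}-q_{t_1-1})-\sum_{u=1}^{k-1}(q_{t_{u+1}-1}-q_{t_u}).
\]
Each of the $k$ differences on the right compares two indices with the same label, and these $k$ labels are distinct. Hence~\eqref{eq:gap} gives $|v(L)|\le\sum_{i=t_1}^{t_k}g_i$. A move $i$ lies in the span of at most $N$ cycles, because the first move of each such cycle is on the path right after $i$ is appended. Summing over all cycles of the phase yields
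\begin{equation}\label{eq:cycles}
\sum_L|v(L)|\le N\sum_{i=a+1}^bg_i\le\delta .
\end{equation}

Suppose that $L$ is started at $q_{t_1-1}$. By the nesting property, the levels during each move $t_u$ differ from the original ones by the total sum of some cycles. By~\eqref{eq:cycles} they lie in $I(2)$. If $c$ is the cell of the start label of $L$, then $|q_{t_1-1}-c|\le\delta$. Thus $L$ is a loop at $c$.

\paragraph{The new order.}
We traverse the skeleton and insert every cycle at the first visit of the skeleton to its start label. Among the cycles with a common start label we put those with $|v(L)|\le\rho$ first. They form one run. All other moves of the phase count as single moves.

Call the beginning of the phase, the end of a skeleton move, and the end of a cycle a \emph{junction} of the new order. Consider a junction and let $i$ be the last skeleton move before it, with $i=a$ if there is none. The moves $a+1,\dots,i$ consist of the skeleton moves up to $i$ and of entire cycles. The same is true for the moves of the phase that precede the junction in the new order. So the level at the junction is $q_i+\sum_L\sigma_Lv(L)$ with coefficients $\sigma_L\in\{-1,0,1\}$. By~\eqref{eq:cycles} it is within $\delta$ of $q_i$.

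It follows that each skeleton move is shifted by at most $\delta$, so its levels lie in $I(2)$. A cycle that is inserted after index $i$ has start label $\lambda(i)$ and is a loop at the cell $c$ of $q_i$. It begins and ends within $\delta$ of $q_i$, and hence within $2\delta$ of $c$. Therefore its levels lie in $I(5)$, and each run at $c$ begins and ends within $2\delta$ of $c$.

It remains to count the parts. Each phase has at most $N$ runs, so there are at most $N^3=P$ runs in total. By~\eqref{eq:cycles} a phase has at most $\delta/\rho=3N^3$ cycles with $|v(L)|>\rho$, and they contain at most $3N^4$ moves. Together with the separators, the skeletons, and the runs, this gives at most
\[
N^2\,(1+N^2+N+3N^4)\le4N^6=M
\]
parts. The sum of the sequence has not changed. Hence the reordered sequence is regular.
\end{proof}

\section{Details on the reduction}\label{apx:sound}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
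Fix an order of the supplies with range at most $5-\epsilon$, and choose the start level such that the lowest level is $0$. Position $t$ consists of the $t$-th supply and the $t$-th demand. Let $\alpha_t$ and $\gamma_t$ be the base and the tag of this supply, and let $\beta_t$ and $\kappa_t$ be the base and the tag of this demand. Thus $\alpha_t\in\{0,2,4\}$, $\beta_t\in\{2,3\}$, $-1\le\gamma_t\le m$, and $0\le\kappa_t\le m$.

Let $\ell_t$ be the level after the $t$-th demand. The level just before this demand is at least $\ell_t+\beta_t$. Hence
\begin{equation}\label{eq:level}
0\le\ell_t\le5-\epsilon-\beta_t,\qquad \ell_t-\ell_{t-1}=(\alpha_t-\beta_t)+\tau(\gamma_t-\kappa_t).
\end{equation}
The last term has absolute value at most $\sigma:=(m+1)\tau\le\epsilon/12$.

\paragraph{Forbidden levels.}
Fix a core, and let $t_0$ be the last position of the ramp before it. We claim that for $t=t_0$ and for every $t$ in the core, the number $\ell_t+\epsilon/2$ has distance more than $\sigma$ from $\Z$.

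Suppose that this fails for $t$. Let $u$ be the first position of the block that contains $t$, or $u=t_0+1$ if $t=t_0$. Then $|t-u|\le3$ and $\beta_u=\beta_{u+1}=3$. By~\eqref{eq:level}, the number $\ell_u+\epsilon/2$ is within $4\sigma$ of an integer $z$, and $\ell_{u+1}+\epsilon/2$ is within $5\sigma$ of $z+\alpha_{u+1}-3$. One of these two integers is even, and $5\sigma<\epsilon/2$. But by~\eqref{eq:level} both numbers lie in $[\epsilon/2,\,2-\epsilon/2]$. This contradiction proves the claim.

Put $\theta_t=\lfloor\ell_t+\epsilon/2\rfloor$. By~\eqref{eq:level} every position satisfies
\begin{equation}\label{eq:intbounds}
0\le\theta_t\le4-\beta_t .
\end{equation}
By the claim, the term $\tau(\gamma_t-\kappa_t)$ never carries $\ell_{t-1}+\epsilon/2$ across an integer when $t$ is in a core. So for these positions
\begin{equation}\label{eq:intstep}
\theta_t-\theta_{t-1}=\alpha_t-\beta_t ,
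\end{equation}
and the fractional part of $\ell_t+\epsilon/2$ changes by exactly $\tau(\gamma_t-\kappa_t)$. Summing these changes over a window $F$ gives
\begin{equation}\label{eq:drift}
\Bigl|\sum_{t\in F}(\gamma_t-\kappa_t)\Bigr|\le\frac1\tau=2R .
\end{equation}

\paragraph{Few supplies are misplaced.}
For each clause $c$ we created $4k_c\Lambda$ supplies and $4k_c\Lambda$ demands with tag $c$. The only other non-zero tags belong to the $2Rs$ supplies $2\pm\tau$ created for the variables. Therefore $\sum_t\gamma_t^2-\sum_t\kappa_t^2=2Rs$. There are at most $3m$ windows. The tag $\kappa_t$ is constant on each of them and zero elsewhere. With~\eqref{eq:drift} we obtain
\[
\sum_t(\gamma_t-\kappa_t)^2=\sum_t\gamma_t^2-\sum_t\kappa_t^2-2\sum_t\kappa_t(\gamma_t-\kappa_t)\le2Rs+2\cdot3m\cdot m\cdot2R<\Lambda .
\]
Since tags are integers, fewer than $\Lambda$ positions have $\gamma_t\ne\kappa_t$.

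\paragraph{The truth assignment.}
We set a variable to true if and only if $\theta_{t_0}$ is even, where $t_0$ is the position just before its core. Consider a clause $c$. There are $\Lambda$ supplies with base $0$ and tag $c$, so one of them is at a position $t$ with $\kappa_t=c$. This position lies in a window for $c$, say in the segment of the variable $X$. By~\eqref{eq:intbounds} and~\eqref{eq:intstep},
\[
2\le\beta_t\le\theta_t+\beta_t=\theta_{t-1}\le4-\beta_{t-1}\le2 .
\]
Hence $\beta_t=2$ and $\theta_{t-1}=2$.

All supply bases are even. So by~\eqref{eq:intstep}, within the core the parity of $\theta$ changes exactly at the demands of base $3$. Each test block has two such demands, and both precede its demands of base $2$. A flip block has three. If the window belongs to the literal $X$, then an even number of them lie between $t_0$ and $t$. In this case $\theta_{t_0}$ is even and $X$ is true. If the window belongs to $\neg X$, then their number is odd, so $\theta_{t_0}$ is odd and $X$ is false. In both cases clause $c$ is satisfied.
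\end{proof}

\end{document}
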